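\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage,parskip}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{On boundary maps and lattices of surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

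\begin{abstract}
Let $\Gamma$ be a lattice in $\SL_n(\R)$ acting by homeomorphisms on a closed oriented surface $\Sigma$. We prove that for $n\geq 5$ every equivariant measurable map from a Grassmannian of $\R^n$ to $\Sigma$ is constant. For $n\geq 6$ this holds for all flag varieties other than that of complete flags. For $n\geq 7$ it holds for maps from a Grassmannian to the space of probability measures on $\Sigma$. No differentiability, invariant measure or torsion is assumed.

These are cases of the boundary rigidity predicted by the topological Zimmer conjecture; the case of complete flags is not settled here. We give applications to stationary measures and to the existence of invariant measures.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Gamma$ be a lattice in $G=\SL_n(\R)$, where $n\geq 3$, and suppose that $\Gamma$ acts by homeomorphisms on a closed connected oriented surface $\Sigma$. Let $P\leq G$ be the group of upper triangular matrices. A subgroup $Q$ containing $P$ consists of the matrices which are block upper triangular for some partition of $\{1,\ldots,n\}$ into intervals. We call these intervals the \emph{blocks} of $Q$, and we equip the flag variety $G/Q$ with its Lebesgue measure class.

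A \emph{boundary map} is a measurable $\Gamma$-equivariant map
$$
\beta\colon G/Q\to \Prob(\Sigma),
$$
considered up to null sets. We identify $\Sigma$ with the set of Dirac measures. Since $P$ is amenable, a boundary map always exists for $Q=P$ \cite{ZimmerBook}. The value of a constant boundary map is an invariant measure.

The topological version of Zimmer's conjecture predicts that for $n\geq 4$ the action factors through a finite group; see \cite{Fisher,Ye}. In particular, all boundary maps should be constant. For actions on the circle, proving this constancy is the main step in the theorem of Ghys \cite{Ghys}. For surfaces we obtain the following.

\begin{theorem}\label{T:main}
Let a lattice $\Gamma\leq \SL_n(\R)$ act on $\Sigma$ by homeomorphisms. A boundary map $\beta\colon G/Q\to\Prob(\Sigma)$ is constant in each of the following cases:
\begin{enumerate}
\item $n\geq 6$, $Q\neq P$, and $\beta$ takes values in $\Sigma$;
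\item $n=5$, $G/Q$ is a Grassmannian, and $\beta$ takes values in $\Sigma$;
\item $n\geq 7$ and $Q$ has a block of size at least three.
\end{enumerate}
\end{theorem}

For example, if $n\geq 5$ then no action of $\Gamma$ on the sphere or on the plane contains a measurable copy of the projective action on $\R\mathrm P^{n-1}$. Such a copy could lie in a Cantor set, so it is not ruled out by comparing dimensions.

\begin{remark}\label{R:scope}
Theorem \ref{T:main} falls short of the conjecture. It does not cover $Q=P$, and so it does not show that every action has an invariant measure. Our argument needs a non-amenable subgroup of $Q$. We also do not claim that the bounds on $n$ are optimal. Some bound is necessary: for $n=3$ the linear action on the sphere of rays has a non-constant boundary map $\R\mathrm P^2\to\Prob(S^2)$, which sends a line to the uniform measure on its two rays.
\end{remark}

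\begin{remark}\label{R:history}
Differentiable actions are well understood. Invariant measures were obtained by Brown, Rodriguez Hertz and Wang \cite{BRHW}, and finiteness theorems by Brown, Fisher and Hurtado \cite{BFH1,BFH2}; see \cite{BDZ} for $C^1$ actions. For surface diffeomorphisms preserving a measure, see \cite{Polterovich,FH} and the recent work of Lee and Miller on Kazhdan groups \cite{LM}. For homeomorphisms, the case of the circle was completed by Deroin and Hurtado \cite{DH}. Bridson and Vogtmann \cite{BV} treated actions of the full group $\SL_n(\Z)$ on spheres by means of its finite subgroups. Theorem \ref{T:main} applies to all lattices, including the torsion-free cocompact ones.
\end{remark}

\subsection*{Stationary measures.}
Let $\mu$ be a fully supported probability measure on $\Gamma$ whose Poisson boundary is $G/P$ with the Lebesgue measure class. Such measures were constructed by Furstenberg \cite{FurstenbergB}. Every $\mu$-stationary probability measure $\nu$ on $\Sigma$ is the barycentre of a boundary map on $G/P$. By the factor theorem of Margulis \cite[Chapter IV]{Margulis}, this map descends to an essentially injective map on some flag variety $G/Q_\nu$. The measure $\nu$ is called \emph{proximal} if the map takes values in $\Sigma$.

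\begin{corollary}\label{C:stationary}
Let $\nu$ be a $\mu$-stationary probability measure on $\Sigma$.
\begin{enumerate}
\item If $n\geq 6$ and $\nu$ is proximal, then either $\nu$ is the Dirac measure at a fixed point of $\Gamma$, or $(\Sigma,\nu)$ is isomorphic to the whole Poisson boundary.
\item If $n\geq 7$ and $\nu$ is not invariant, then $\dim G/Q_\nu\geq n(n-2)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case Theorem \ref{T:main} gives $Q_\nu=G$ or $Q_\nu=P$. In the second case it shows that all blocks of $Q_\nu$ have size at most two, so $\dim Q_\nu/P\leq n/2$.
\end{proof}

\subsection*{Extra invariance.}
The suspension of the action is the $G$-space $M=(G\times\Sigma)/\Gamma$. It is a bundle over $\Omega=G/\Gamma$ with fibre $\Sigma$. A \emph{lift} is a probability measure on $M$ which projects to the Haar measure on $\Omega$. In \cite{BRHW}, Lyapunov exponents are used to prove that certain lifts have more invariance than was assumed. The next theorem is a statement of this kind for homeomorphisms, and it implies Theorem \ref{T:main}(3). For $J\subseteq\{1,\ldots,n\}$, let $\SL(J)$ and $\SO(J)$ be the special linear and special orthogonal groups in the coordinates $J$.

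\begin{theorem}\label{T:invariance}
Let $n\geq 7$ and $|T|=3$. Every $\SL(T)$-invariant lift is $G$-invariant.
\end{theorem}

In Section \ref{S:invariant} we deduce that an invariant measure can be found by looking at a subgroup of infinite index.

\begin{corollary}\label{C:arithmetic}
Let $n\geq 7$ and let $\Gamma\leq\SL_n(\Z)$ have finite index. If the group
$$
\Gamma\cap\big(\SL_3(\Z)\ltimes \operatorname{Mat}_{3\times(n-3)}(\Z)\big)
$$
preserves a probability measure on $\Sigma$, then so does $\Gamma$.
\end{corollary}

\subsection*{Braids.}
On the circle, Ghys \cite{Ghys} and Witte and Zimmer \cite{WZ} play the ergodicity of an action on configurations against the cyclic order. On a surface we replace the cyclic order by the braid cocycle of Gambaudo and Ghys \cite{GG}; see \cite[Section 2]{BKMS} for its definition on homeomorphisms. Property (T) makes this cocycle a coboundary on a suitable subgroup $H\leq G$, with no integrability assumption. Untwisting of this kind goes back to Adams and Spatzier \cite{AS}, and was proved for mapping class groups in \cite{GHL}.

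Our main observation is Proposition \ref{P:finite}. Once the cocycle is untwisted, a finite group which normalizes $H$ and permutes a suitable family of $H$-invariant measures must act on $\Sigma$ itself, permuting marked points in the same way. The finite subgroups of $G$ are too rich for this to happen.

\begin{question}
Let $n\geq 4$. Can an action of $\Gamma$ on $S^2$ by homeomorphisms admit an essentially injective equivariant measurable map $G/P\to S^2$?
\end{question}

\section{Preliminaries}\label{S:preliminaries}

The image of $\Gamma$ in the mapping class group of $\Sigma$ is finite. In genus at least two this is \cite{FM}, and in lower genus it follows from property (T). Passing to a subgroup of finite index, we assume from now on that $\Gamma$ acts by elements of $\Homeo_0(\Sigma)$. This is harmless: a boundary map stays equivariant, and a lift pulls back to the corresponding finite cover of $M$ with the same stabilizer.

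If $H$ is a Lie group, an \emph{$H$-space} is a standard probability space with a measure preserving action of $H$. By Moore's theorem, every closed non-compact subgroup of $G$ is ergodic on $\Omega$ \cite{ZimmerBook}. We use the standard fact that, for a measurable cocycle $c$ on an $H$-space, the map $h\mapsto c(h,\cdot)$ is continuous for convergence in measure.

\subsection*{The suspension.}
Choose a Borel section $s\colon\Omega\to G$ and put $\alpha(g,\omega)=s(g\omega)^{-1}gs(\omega)\in\Gamma$. As a Borel $G$-space, $M$ is $\Omega\times\Sigma$ with the action
\begin{equation}\label{Eq:skew}
g(\omega,x)=(g\omega,\alpha(g,\omega)x).
\end{equation}
A boundary map $\beta$ on $G/Q$ defines a lift $m_\beta$, whose conditional measure over $\omega$ is $\beta(s(\omega)^{-1}Q)$.

\begin{lemma}\label{L:suspension}
The lift $m_\beta$ is $Q$-invariant. If it is $G$-invariant then $\beta$ is constant.
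\end{lemma}

\begin{proof}
By equivariance,
$$
\beta(s(g\omega)^{-1}Q)=\alpha(g,\omega)\,\beta(s(\omega)^{-1}g^{-1}Q).
$$
Since $G=\Gamma\, s(\Omega)^{-1}$, the element $g$ preserves $m_\beta$ exactly when $\beta(hg^{-1}Q)=\beta(hQ)$ for almost every $h\in G$. Both statements follow.
\end{proof}

\subsection*{Kazhdan pairs.}
A \emph{Kazhdan pair} $(H,V)$ consists of a connected Lie group $H$ and a closed normal subgroup $V$ such that every unitary representation of $H$ with almost invariant vectors has a non-zero $V$-invariant vector. We use the pairs
$$
(\SL_3(\R),\SL_3(\R))\quad\text{and}\quad(\SL_2(\R)\ltimes(\R^2)^k,\R^2),
$$
where $\R^2$ is one of the summands; see \cite[Section 1.4]{BHV}. A countable group is \emph{poly-free} if it has a finite subnormal series with free quotients.

\begin{lemma}\label{L:normal}
Let $c$ be a cocycle on a $\Theta$-space $X$ with values in a countable group. If $c$ is trivial on a normal subgroup $N\leq\Theta$ which is ergodic on $X$, then $c$ does not depend on the point of $X$, and so it is a homomorphism.
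\end{lemma}

\begin{proof}
For $\theta\in\Theta$ and $v\in N$ we have, almost everywhere,
$$
c(\theta,vx)=c(\theta v,x)=c(\theta v\theta^{-1}\cdot\theta,x)=c(\theta,x).\qedhere
$$
\end{proof}

\begin{lemma}\label{L:untwist}
Let $(H,V)$ be a Kazhdan pair and let $X$ be an $H$-space on which $V$ is ergodic. Every measurable cocycle $c\colon H\times X\to\Lambda$ with values in a poly-free group is a coboundary.
\end{lemma}

\begin{proof}
Suppose first that $\Lambda$ is free. By \cite{Haagerup} it has a unitary representation $\pi$, on a separable Hilbert space $\mathcal H$, which has almost invariant vectors and whose matrix coefficients vanish at infinity. Let $H$ act on $L^2(X,\mathcal H)$ by
$$
(h\xi)(hx)=\pi(c(h,x))\xi(x).
$$
Suitable constant functions are almost invariant, so there is a non-zero $V$-invariant vector $\xi$. By ergodicity we may assume that $\|\xi(x)\|=1$ almost everywhere.

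The group $\Lambda$ is torsion-free and the coefficients of $\pi$ vanish at infinity. Hence $\Lambda$ acts freely on the unit sphere of $\mathcal H$ with closed orbits, and the orbit space is a separable metric space. Ergodicity now gives $\xi(x)=\pi(u(x))\xi_0$ for a fixed vector $\xi_0$ and a measurable map $u\colon X\to\Lambda$. The cocycle $u(hx)^{-1}c(h,x)u(x)$ is trivial on $V$. By Lemma \ref{L:normal} it is a homomorphism $H\to\Lambda$. This homomorphism is trivial, because $H$ is generated by one-parameter subgroups and $\Lambda$ has no non-trivial divisible subgroup.

In general, let $\Lambda_1$ be the next term of the subnormal series. The case just treated, applied to $\Lambda/\Lambda_1$, shows that $c$ is cohomologous to a cocycle with values in $\Lambda_1$. We conclude by induction.
\end{proof}

\subsection*{Extensions.}
Let $X\to Y$ be an extension of ergodic $H$-spaces. It is \emph{weakly mixing} if the relatively independent product $X\times_YX$ is ergodic. We need three facts from the structure theory of Furstenberg and Zimmer \cite{FurstenbergS,ZimmerE,ZimmerD}.

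\begin{enumerate}
\item[(E1)] If $X\to Y$ is weakly mixing, then $X\times_YX'$ is ergodic for every ergodic extension $X'\to Y$. Consequently, a relative product of finitely many weakly mixing extensions is ergodic.
\item[(E2)] If $X\to Y$ is not weakly mixing, then there are a cocycle $c\colon H\times Y\to \mathrm U(d)$ and a non-zero function $F\in L^2(X,\CC^d)$ such that $\mathbf E(F\,|\,Y)=0$ and $F(hx)=c(h,y)F(x)$. Here $y$ is the image of $x$.
\item[(E3)] Every cocycle $H\times Y\to\mathrm U(d)$ is cohomologous to a cocycle $c$ with values in a closed subgroup $K$ for which the skew product $Y\times_cK$ is ergodic. The action on the skew product is $h(y,k)=(hy,c(h,y)k)$.
\end{enumerate}

\subsection*{The main construction.}
Let $I$ be a finite set with at least three elements, let $\mathrm C_I(\Sigma)$ be the space of injections $I\to\Sigma$, and fix $z\in\mathrm C_I(\Sigma)$. Let $B_I$ be the group of mapping classes of the pair $(\Sigma,z(I))$ which become trivial when the marked points are forgotten. Let $P_I$ be the kernel of the permutation homomorphism $B_I\to\Sym(I)$.

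By the Birman exact sequences \cite[Chapter 4]{Primer}, $P_I$ has a finite subnormal series whose quotients are free groups or fundamental groups of closed oriented surfaces. The latter are extensions of $\Z$ by free groups. Thus $P_I$ is poly-free.

The group $\Homeo_0(\Sigma)\times\Sym(I)$ acts on $\mathrm C_I(\Sigma)$ by $(f,\sigma)x=f\circ x\circ\sigma^{-1}$. Choose a Borel map $x\mapsto h_x\in\Homeo_0(\Sigma)$ with $h_x\circ z=x$, and define
\begin{equation}\label{Eq:braid}
\gamma((f,\sigma),x)=\left[h_{(f,\sigma)x}^{-1}\circ f\circ h_x\right]\in B_I.
\end{equation}
This is a Borel cocycle, and the mapping class \eqref{Eq:braid} permutes the marked points by $\sigma$.

Suppose that $\Theta\to G$ is a homomorphism of Lie groups and that $Y$ is a $\Theta$-space with an equivariant map to $\Omega$. Pulling back $\alpha$, we let $\Theta$ act on $Y\times\Sigma$ as in \eqref{Eq:skew}. A \emph{measure over $Y$} is a probability measure on $Y\times\Sigma$ which projects to the given measure on $Y$.

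\begin{proposition}\label{P:finite}
Let $\Theta=H\rtimes\Phi$, where $(H,V)$ is a Kazhdan pair and $\Phi$ is finite, and let $Y$ be as above. Let $I$ be a finite $\Phi$-invariant set of $H$-invariant measures over $Y$, with $|I|\geq 3$. Assume that these measures are pairwise singular and that their relative product over $Y$ is $V$-ergodic.

Then $\Phi$ acts on $\Sigma$ by automorphisms of some complex structure, and there is a $\Phi$-equivariant injection $I\to\Sigma$.
\end{proposition}

\begin{proof}
The conditional measures of distinct members of $I$ are mutually singular over almost every point of $Y$. Hence the relative product is concentrated on $X=Y\times\mathrm C_I(\Sigma)$. Let $\sigma\colon\Theta\to\Sym(I)$ be the action on $I$, which is trivial on $H$. The relative product is invariant under the action
$$
\theta(y,x)=\big(\theta y,(\alpha(\theta,y),\sigma(\theta))x\big),
$$
and
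$$
c(\theta,(y,x))=\gamma\big((\alpha(\theta,y),\sigma(\theta)),x\big)
$$
is a cocycle $\Theta\times X\to B_I$ which covers $\sigma$.

The restriction of $c$ to $H$ has values in $P_I$. By Lemma \ref{L:untwist} there is a measurable map $u\colon X\to P_I$ such that the cocycle
$$
c'(\theta,\xi)=u(\theta\xi)^{-1}c(\theta,\xi)u(\xi)
$$
is trivial on $H$. By Lemma \ref{L:normal} it is a homomorphism $\Phi\to B_I$. This homomorphism still covers $\sigma$, since the values of $u$ are pure.

The Nielsen realization theorem \cite{Kerckhoff}, applied to the hyperbolic surface $\Sigma\setminus z(I)$, realizes the finite group $c'(\Phi)$ by automorphisms of a complex structure on $\Sigma$. The map $z$ is the required injection.
\end{proof}

\section{Proofs}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $m=m_\beta$. Its stabilizer $Q'$ contains $Q$, so it is a group of block upper triangular matrices. By Lemma \ref{L:suspension} it suffices to show that $Q'=G$. In case (3) this is immediate from Theorem \ref{T:invariance}, which is proved below. In cases (1) and (2) the measure $m$ is carried by the graph of a measurable map $\Omega\to\Sigma$, and we use the following claim.

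\emph{Claim.} Let $(H,V)$ be a Kazhdan pair of closed subgroups of $Q'$ with $V$ non-compact. If $|J|=3$ and $\SO(J)$ normalizes $H$, then $J$ is contained in one block of $Q'$.

If $J$ meets two blocks, then $\SO(J)$ does not fix $m$. This group is simple, so it acts faithfully on the orbit of $m$. Let $\Phi\cong\Z/2\times\Z/2$ be its diagonal subgroup. Then $\Phi\leq P$, and so $\Phi$ fixes $m$. Choose a finite $\Phi$-invariant subset $I$ of the orbit which contains $m$ and on which $\Phi$ acts faithfully.

Each member of $I$ is $H$-invariant and is carried by a graph over $\Omega$. By Moore's theorem, two such graphs agree either almost everywhere or almost nowhere. Thus the members of $I$ are pairwise singular. Their relative product is isomorphic to $\Omega$, so it is $V$-ergodic. Proposition \ref{P:finite}, with $Y=\Omega$, gives a faithful holomorphic action of $\Phi$ on $\Sigma$ with a fixed point. This is impossible, because a finite group of automorphisms of a Riemann surface which fixes a point is cyclic. The claim is proved.

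\noindent\textbf{(1)} Since $Q\neq P$, some indices $i$ and $i+1$ lie in the same block of $Q'$. Let $j$ be any other index and put $T=\{i,i+1,j\}$. Let $V\cong\R^2$ be the unipotent group with entries in positions $(i,j),(i+1,j)$ if $j>i+1$, and in positions $(j,i),(j,i+1)$ if $j<i$. The group $H=\SL(\{i,i+1\})\ltimes V$ lies in $Q'\cap\SL(T)$, and so it commutes with $\SO(J)$ whenever $J\cap T=\emptyset$. By the claim, any three indices outside $T$ lie in one block.

If $2\leq i\leq n-2$, choose $j\notin\{1,n\}$. As $n\geq 6$, there are three indices outside $T$ which include $1$ and $n$. Hence $Q'=G$.

If $i=1$, take $T=\{1,2,3\}$. Then $4$ and $5$ lie in one block. If $i=n-1$, take $T=\{n-2,n-1,n\}$. Then $2$ and $3$ lie in one block. Both cases reduce to the previous one.

\noindent\textbf{(2)} One of the sets $\{1,2\}$ and $\{4,5\}$ lies in a block of $Q$. If $\{1,2\}$ lies in a block of $Q'$, then $Q'$ contains
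$$
H=\SL(\{1,2\})\ltimes\operatorname{Mat}_{2\times 3}(\R),
$$
which is normalized by $\SO(\{3,4,5\})$. By the claim, $\{3,4,5\}$ lies in a block. Symmetrically, if $\{4,5\}$ lies in a block of $Q'$, then so does $\{1,2,3\}$. Applying these two implications in turn, we get $Q'=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:invariance}]
Put $H=\SL(T)$ and let $J$ be a set of four indices disjoint from $T$. We first show that every $H$-invariant lift $m$ is $\SL(J)$-invariant. Since $H$ is ergodic on $\Omega$, almost all ergodic components of $m$ are lifts. So we may assume that $m$ is $H$-ergodic.

Let $L=L_1\times L_2=\SU(2)\times\SU(2)$ be the universal cover of $\SO(J)$. Lemma \ref{L:base} below gives an $(H\times L)$-space $Y\to\Omega$ and an $H$-ergodic measure $\tilde m$ over $Y$ which projects to $m$ and is a weakly mixing extension of $Y$. Because $L$ commutes with $H$, all the measures $l\tilde m$ with $l\in L$ are ergodic and weakly mixing over $Y$. Distinct ones are therefore singular, and by (E1) their finite relative products are ergodic.

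We claim that $L_1$ or $L_2$ fixes $\tilde m$. Suppose not, and choose a prime $p>\max\{5,84\operatorname{genus}(\Sigma)\}$. The group $\SU(2)$ is generated by the conjugates of any non-central subgroup. Hence there are a binary icosahedral group $A\leq L_1$ and a cyclic group $C\leq L_2$ of order $p$, neither of which fixes $\tilde m$. Apply Proposition \ref{P:finite} to $\Phi=A\times C$ and $I=\Phi\tilde m$, noting that $|I|\geq p$. We obtain a holomorphic action of $\Phi$ on $\Sigma$ in which both $A$ and $C$ act non-trivially. Since $A$ is perfect, the image of $\Phi$ is a non-solvable group, and its order is divisible by $p$.

No such group of automorphisms exists. On the sphere the only non-solvable finite group has order $60$. On the torus all finite groups are solvable. In higher genus the order violates the Hurwitz bound. So one of the groups $L_i$ fixes $\tilde m$, and hence it fixes $m$.

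The stabilizer of $m$ in $G$ is closed; let $\mathfrak s$ be its Lie algebra. Let $\mathfrak l_1,\mathfrak l_2\subset\mathfrak{sl}(J)$ be the Lie algebras of $L_1$ and $L_2$. For $g\in\SL(J)$ the measure $g^{-1}m$ is again an $H$-ergodic lift. By what we have shown, $\SL(J)$ is the union of the two real analytic sets
$$
\{g\in\SL(J)\ |\ \operatorname{Ad}(g)\mathfrak l_i\subseteq\mathfrak s\},\qquad i=1,2.
$$
As $\SL(J)$ is connected, one of them is the whole group. Thus $\mathfrak s$ contains a non-zero ideal of $\mathfrak{sl}(J)$, and $m$ is $\SL(J)$-invariant.

Now let $m$ be any $H$-invariant lift. Varying $J$, we see that $m$ is invariant under $\SL(T^c)$, where $T^c$ is the complement of $T$. Choose $T_1\subset T^c$ with $|T_1|=3$. The same argument, with $T_1$ in place of $T$, shows that $m$ is invariant under $\SL(T_1^c)$. The sets $T^c$ and $T_1^c$ cover $\{1,\ldots,n\}$, and they intersect because $n\geq 7$. Hence these two subgroups generate $G$.
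\end{proof}

It remains to construct the space $Y$. In the next two lemmas $H$ and $L$ are as in the last proof. The first one rests on the well-known local rigidity of cocycles of Kazhdan groups; compare \cite{Furman}.

\begin{lemma}\label{L:lifting}
Let $Y$ be an $(H\times L)$-space, let $K\leq\mathrm U(d)$ be closed, and let $c\colon H\times Y\to K$ be a cocycle such that $Y\times_cK$ is $H$-ergodic. Then the action of $L$ lifts to a measure preserving action on $Y\times_cK$ which commutes with $H$.
\end{lemma}

\begin{proof}
Let $\widehat L$ be the group of transformations $(y,k)\mapsto(ly,u(y)k)$, where $l\in L$ and $u\in L^0(Y,K)$ satisfies
\begin{equation}\label{Eq:intertwine}
u(hy)=c(h,ly)\,u(y)\,c(h,y)^{-1}\qquad\text{for all } h\in H.
\end{equation}
These transformations preserve the measure and commute with $H$. They form a closed subgroup of the Polish group $L\ltimes L^0(Y,K)$.

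We show that the projection $\widehat L\to L$ is onto. For $l\in L$, define a unitary representation of $H$ on $L^2(Y,\operatorname{Mat}_{d\times d}(\CC))$ by
$$
(\pi_l(h)\xi)(hy)=c(h,ly)\,\xi(y)\,c(h,y)^{-1}.
$$
If $\mathbf 1$ is the constant function whose value is the identity matrix, then
$$
\|\pi_l(h)\mathbf 1-\mathbf 1\|_2=\|c(h,l\,\cdot)-c(h,\cdot)\|_2.
$$
This tends to zero as $l\to 1$, uniformly for $h$ in compact sets. By property (T), for $l$ near the identity there is a $\pi_l$-invariant vector $\xi$ close to $\mathbf 1$. The Hilbert--Schmidt distance from $\xi(y)$ to $K$ is an $H$-invariant function of $y$. Hence it is constant, and it is at most $\|\xi-\mathbf 1\|_2$. So $\xi$ takes values in a tubular neighbourhood of $K$. The nearest point projection to $K$ commutes with left and right translations by $K$, and composing it with $\xi$ gives a solution of \eqref{Eq:intertwine}. Since $L$ is connected, $\widehat L\to L$ is onto.

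If $u$ solves \eqref{Eq:intertwine} with $l=1$, then $k^{-1}u(y)k$ is an $H$-invariant function on $Y\times_cK$. It is therefore constant, which forces $u$ to be a constant in the centre of $K$. By the open mapping theorem, $\widehat L$ is an extension of $L$ by this centre, and so it is a compact Lie group. As $L$ is semisimple and simply connected, the extension splits. A splitting gives the required action, after passing to a point realization.
\end{proof}

\begin{lemma}\label{L:base}
Let $m$ be an $H$-ergodic lift. There are an $(H\times L)$-space $Y$ with an equivariant map to $\Omega$, and an $H$-ergodic measure $\tilde m$ over $Y$ projecting to $m$, such that $(Y\times\Sigma,\tilde m)\to Y$ is a weakly mixing extension of $H$-spaces.
\end{lemma}

\begin{proof}
Consider the pairs $(Y,\tilde m)$ which have all the stated properties except possibly weak mixing. The pair $(\Omega,m)$ is one of them. We say that $(Y',m')$ \emph{extends} $(Y,\tilde m)$ if there is a factor map $Y'\to Y$ of $(H\times L)$-spaces over $\Omega$ which takes $m'$ to $\tilde m$. Fix a dense sequence $(f_j)$ in the unit ball of $C(\Sigma)$ and put
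$$
e(Y,\tilde m)=\sum_{j\geq 1}2^{-j}\int_Y\Big|\int_\Sigma f_j\,d\tilde m_y\Big|^2dy\leq 1,
$$
where the $\tilde m_y$ are the conditional measures. By Jensen's inequality, $e$ does not decrease under an extension. It increases strictly unless the conditional measures of $m'$ are the pull-backs of those of $\tilde m$.

Choose a sequence of pairs as follows. The $(i+1)$-st pair extends the $i$-th one, and its value of $e$ is within $1/i$ of the supremum over all extensions of the $i$-th pair. Ergodicity passes to inverse limits, so the inverse limit $(Y,\tilde m)$ is again a pair. Each of its extensions is an extension of every term of the sequence. Hence none of them has a larger value of $e$.

Suppose that $\tilde m$ is not weakly mixing over $Y$. By (E2) and (E3) there are a cocycle $c$ with values in a closed subgroup $K\leq\mathrm U(d)$, for which $Y'=Y\times_cK$ is ergodic, and a non-zero function $F\in L^2(Y\times\Sigma,\tilde m;\CC^d)$ with
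$$
F(h(y,x))=c(h,y)F(y,x),\qquad\int_\Sigma F(y,x)\,d\tilde m_y(x)=0.
$$
By Lemma \ref{L:lifting}, $Y'$ is an $(H\times L)$-space which factors onto $Y$. Let $\lambda$ be the pull-back of $\tilde m$ to $Y'\times\Sigma$, that is, its product with the Haar measure of $K$. The function $k^{-1}F(y,x)$ is $H$-invariant, non-zero and of mean zero. Thus $\lambda$ is not ergodic.

Both $Y'$ and $\tilde m$ are ergodic, so almost every ergodic component $m'$ of $\lambda$ is a measure over $Y'$ which projects to $\tilde m$. Then $(Y',m')$ extends $(Y,\tilde m)$. Since $m'\neq\lambda$, we have $e(Y',m')>e(Y,\tilde m)$. This contradiction proves the lemma.
\end{proof}

\section{Invariant measures}\label{S:invariant}

Let $n\geq 7$ and let $H=\SL(\{1,2,3\})$. Let $U\cong\operatorname{Mat}_{3\times(n-3)}(\R)$ be the unipotent radical of the stabilizer of $\R^3\subset\R^n$. For measures which are also $U$-invariant, no assumption on the projection to $\Omega$ is needed.

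\begin{proposition}\label{P:horospherical}
If $H\ltimes U$ preserves a probability measure on $M$, then $\Gamma$ preserves a probability measure on $\Sigma$.
\end{proposition}

\begin{proof}
Let $m$ be the given measure. Let $a_t$ be the diagonal matrix whose first three entries are $e^{(n-3)t}$ and whose other entries are $e^{-3t}$. It commutes with $H$, and $U$ is its expanding horospherical subgroup.

The projection of $m$ to $\Omega$ is $U$-invariant, so it equals its convolution with a smooth compactly supported probability density on $U$. Expanding translates of pieces of $U$-orbits are equidistributed in $\Omega$ \cite{KM}. By dominated convergence, the projections of $a_tm$ converge to the Haar measure as $t\to\infty$.

The fibre of $M$ is compact, so a subsequence of $a_tm$ converges to a lift. This lift is $H$-invariant, and by Theorem \ref{T:invariance} it is $G$-invariant. The corresponding measure on $G\times\Sigma$ is then the product of the Haar measure and a $\Gamma$-invariant probability measure on $\Sigma$.
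\end{proof}

\begin{proof}[Proof of Corollary \ref{C:arithmetic}]
The group $\Lambda$ in the statement is a lattice in $H\ltimes U$. A $\Lambda$-invariant probability measure on $\Sigma$ induces an $(H\ltimes U)$-invariant probability measure on $((H\ltimes U)\times\Sigma)/\Lambda$. We push it forward to $M$ and apply Proposition \ref{P:horospherical}. If $\Gamma$ was replaced by a subgroup of finite index in Section \ref{S:preliminaries}, we finally average over its cosets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. Adams and R. Spatzier, Kazhdan groups, cocycles and trees, \textit{Amer. J. Math.} 112 (1990).

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \textit{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BKMS} M. Brandenbursky, J. K\k{e}dra, M. Marcinkowski and E. Shelukhin, On quasimorphisms and distortion in homeomorphism groups, arXiv preprint, 2025.

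\bibitem{BV} M. Bridson and K. Vogtmann, Actions of automorphism groups of free groups on homology spheres and acyclic manifolds, \textit{Comment. Math. Helv.} 86 (2011).

\bibitem{BDZ} A. Brown, D. Damjanovi\'c and Z. Zhang, $C^1$ actions on manifolds by lattices in Lie groups, \textit{Compos. Math.} 158 (2022).

\bibitem{BFH1} A. Brown, D. Fisher and S. Hurtado, Zimmer's conjecture: subexponential growth, measure rigidity, and strong property (T), \textit{Ann. of Math.} 196 (2022).

\bibitem{BFH2} A. Brown, D. Fisher and S. Hurtado, Zimmer's conjecture for actions of $\SL(m,\Z)$, \textit{Invent. Math.} 221 (2020).

\bibitem{BRHW} A. Brown, F. Rodriguez Hertz and Z. Wang, Invariant measures and measurable projective factors for actions of higher-rank lattices on manifolds, \textit{Ann. of Math.} 196 (2022).

\bibitem{DH} B. Deroin and S. Hurtado, Non left-orderability of lattices in higher rank semi-simple Lie groups, arXiv:2008.10687.

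\bibitem{Primer} B. Farb and D. Margalit, \textit{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FM} B. Farb and H. Masur, Superrigidity and mapping class groups, \textit{Topology} 37 (1998).

\bibitem{Fisher} D. Fisher, Groups acting on manifolds: around the Zimmer program, arXiv:0809.4849.

\bibitem{FH} J. Franks and M. Handel, Distortion elements in group actions on surfaces, \textit{Duke Math. J.} 131 (2006).

\bibitem{Furman} A. Furman, On Popa's cocycle superrigidity theorem, \textit{Int. Math. Res. Not.} (2007).

\bibitem{FurstenbergB} H. Furstenberg, Random walks and discrete subgroups of Lie groups, in \textit{Advances in Probability and Related Topics}, Vol. 1, Dekker, 1971.

\bibitem{FurstenbergS} H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, \textit{J. Analyse Math.} 31 (1977).

\bibitem{GG} J.-M. Gambaudo and \'E. Ghys, Commutators and diffeomorphisms of surfaces, \textit{Ergodic Theory Dynam. Systems} 24 (2004).

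\bibitem{Ghys} \'E. Ghys, Actions de r\'eseaux sur le cercle, \textit{Invent. Math.} 137 (1999).

\bibitem{GHL} V. Guirardel, C. Horbez and J. L\'ecureux, Cocycle superrigidity from higher rank lattices to $\operatorname{Out}(F_N)$, arXiv:2005.07477.

\bibitem{Haagerup} U. Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, \textit{Invent. Math.} 50 (1979).

\bibitem{Kerckhoff} S. Kerckhoff, The Nielsen realization problem, \textit{Ann. of Math.} 117 (1983).

\bibitem{KM} D. Kleinbock and G. Margulis, Bounded orbits of nonquasiunipotent flows on homogeneous spaces, \textit{Amer. Math. Soc. Transl. Ser. 2} 171 (1996).

\bibitem{LM} H. Lee and N. Miller, Groups with property (T) and the Zimmer program, arXiv:2612.17293.

\bibitem{Margulis} G. Margulis, \textit{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Polterovich} L. Polterovich, Growth of maps, distortion in groups and symplectic geometry, \textit{Invent. Math.} 150 (2002).

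\bibitem{WZ} D. Witte and R. Zimmer, Actions of semisimple Lie groups on circle bundles, \textit{Geom. Dedicata} 87 (2001).

\bibitem{Ye} S. Ye, A survey of topological Zimmer's program, arXiv:2002.01206.

\bibitem{ZimmerE} R. Zimmer, Extensions of ergodic group actions, \textit{Illinois J. Math.} 20 (1976).

\bibitem{ZimmerD} R. Zimmer, Ergodic actions with generalized discrete spectrum, \textit{Illinois J. Math.} 20 (1976).

\bibitem{ZimmerBook} R. Zimmer, \textit{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
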